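\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tree}{\mathfrak{T}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Th}{Th}

\title{A short proof of the characterization\\of relative decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harrison-Trainor and Tan proved that a complete theory is relatively decidable exactly when it becomes model complete on naming a tuple that satisfies a suitable formula. We give a short, self-contained proof. One Henkin construction takes the place of the Ash--Knight--Manasse--Slaman--Chisholm theorem, infinitary formulas, recursive saturation, and omitting types. We also give a short proof of their theorem that relative decidability of arbitrary theories is $\boldsymbol{\Pi}^1_1$-complete. It uses a single unary function symbol, confirming their conjecture that a finite language suffices.
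\end{abstract}

\section{Introduction}

A first-order theory is \emph{model complete} if, modulo the theory, each formula is equivalent to an existential one. The real closed fields, in the language of rings, are a standard example. This property has an algorithmic consequence. To decide whether a tuple in a model satisfies a formula $\theta$, find existential equivalents of $\theta$ and of $\neg\theta$, and look through the model until a witness to one of them turns up. Chubb, Miller, and Solomon \cite{CMS} asked how far this consequence characterizes model completeness. We use their notion in the form given to it by Harrison-Trainor and Tan \cite{HT}, which allows the theory as an oracle. Throughout, $\cL$ is a computable language.

\begin{definition}
An $\cL$-theory $T$ is \emph{relatively decidable} if, whenever $\cA\models T$ has domain $\N$, the elementary diagram of $\cA$ is computable from the join of $T$ and the atomic diagram of $\cA$.
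\end{definition}

\noindent The algorithm may depend on $\cA$. It is shown in \cite{CMS} that one algorithm serves for all models precisely when $T$ is model complete. The dependence on $\cA$ does matter: the theory of the successor function on $\N$ is relatively decidable, but it is model complete only once the first element has been named. Chubb, Miller, and Solomon conjectured that this example is typical, and for complete theories Harrison-Trainor and Tan proved them right \cite[Theorem 1.2]{HT}. Our main purpose is to give a simpler proof of that result.

\begin{restatable}[Harrison-Trainor and Tan]{theorem}{maintheorem}\label{thm:main}
For a complete $\cL$-theory $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is relatively decidable.
\item For some $\cL$-formula $\varphi(\bar y)$ with $T\models\exists\bar y\,\varphi(\bar y)$, the theory $T\cup\{\varphi(\bar c)\}$ is model complete, where $\bar c$ is a tuple of new constants.
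\end{enumerate}
\end{restatable}

\noindent The content is in (1)$\Rightarrow$(2). The proof in \cite{HT} starts from the theorem of Ash, Knight, Manasse, and Slaman \cite{AKMS} and Chisholm \cite{Chisholm}. That theorem fixes a model, diagonalizes over its copies, and returns infinitary definitions valid in that model alone. To reach statements about $T$, it is applied to a recursively saturated model and to a model obtained from a variant of the omitting types theorem, and the two families of definitions are then played against each other.

We instead diagonalize while the model is being built. The outcome, Lemma~\ref{lem:key}, is from the start a statement about finitary consequences of $T$, so no special models or infinitary definitions are needed. Applied to partial types, the lemma shows that each formula has an existential definition with parameters. Applied to single formulas, it shows that one fixed formula $\psi$ is enough to locate such parameters. It remains only to name the parameters for $\psi$. The only model theory used is compactness and the Tarski--Vaught test.

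These two intermediate facts, and the way they combine at the end, are taken from \cite{HT}. What is new is that both follow directly from one elementary lemma. The techniques behind the lemma are familiar. Forcing a program either to err or to fail to answer is the method of \cite{AKMS,Chisholm}, and is used in \cite[Section 4]{CMS} for copies of a single structure. The recording of computations by quantifier-free formulas also appears in \cite[Section 2]{CMS}. For Henkin constructions viewed as forcing, see \cite{Games}.

Harrison-Trainor and Tan also showed that Theorem~\ref{thm:main} has no analogue for incomplete theories, because relative decidability is then $\boldsymbol{\Pi}^1_1$-complete \cite[Theorem 1.3]{HT}. Their proof uses Marker extensions and Fra\"iss\'e limits in an infinite language, and they conjecture that the language can be made finite \cite[Section 4]{HT}. In Section~\ref{sec:incomplete}, which is independent of Section~\ref{sec:complete}, we give a short argument that proves this as well.

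\begin{restatable}{theorem}{secondtheorem}\label{thm:second}
In the language with one unary function symbol, the set of relatively decidable theories is $\boldsymbol{\Pi}^1_1$-complete under continuous reductions.
\end{restatable}

\noindent The construction in \cite{HT} has an additional feature that ours lacks: whenever it yields a theory that is not relatively decidable, some completion of that theory is not relatively decidable either. In our examples every completion is model complete.

\section{Complete theories}\label{sec:complete}

Fix a complete (in particular, consistent) $\cL$-theory $T$ and a set $C=\{c_0,c_1,\ldots\}$ of new constants. Unless we say otherwise, sentences are in the language $\cL\cup C$. For an $\cL\cup C$-structure $\cM$, let $\Th(\cM)$ be the set of sentences true in $\cM$, and let $D(\cM)$ be the set of quantifier-free ones.

A Henkin construction may give an element several names. We first check that this does no harm.

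\begin{lemma}\label{lem:names}
Suppose that $T$ is relatively decidable, $\cM\models T$, and each element of $\cM$ is named by a constant in $C$. Then $T\oplus D(\cM)$ computes $\Th(\cM)$.
\end{lemma}

\begin{proof}
If $\cM$ is finite, fix a name for each element and replace quantifiers by finite conjunctions and disjunctions. Otherwise, use $D(\cM)$ to discard each $c_i$ that names the same element as an earlier constant. Numbering the remaining constants in order gives a copy $\cA$ of the $\cL$-reduct of $\cM$ with domain $\N$. From $D(\cM)$ we can compute the atomic diagram of $\cA$, and also the element of $\cA$ corresponding to each $c_i$. So $T\oplus D(\cM)$ computes the elementary diagram of $\cA$, and with it $\Th(\cM)$.
\end{proof}

\begin{definition}
A \emph{condition} is a set $p$ of sentences, possibly infinite, such that $T\cup p$ is consistent and only finitely many constants from $C$ occur in $p$. A sentence $\delta$ is \emph{consistent with} $p$ if $T\cup p\cup\{\delta\}$ has a model.
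\end{definition}

The next lemma contains the only construction in the proof.

\begin{lemma}\label{lem:key}
Suppose that $T$ is relatively decidable. Let $\bP$ be either the set of all conditions or the set of finite conditions. Then some $p\in\bP$ has the following property.
\begin{itemize}
\item[$(*)$] Whenever $p\cup\{\sigma\}\subseteq q\in\bP$, there is a quantifier-free sentence $\delta$, consistent with $q$, such that $T\cup p\models\delta\to\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
List the oracle programs as $\Phi_0,\Phi_1,\ldots$. Consider a finite run of $\Phi_e$ that accepts the input $\sigma$, in which queries about $T$ are answered correctly and queries about quantifier-free sentences are answered arbitrarily. The \emph{record} of the run is the conjunction of the quantifier-free sentences answered ``yes'' and the negations of those answered ``no''. Let $R(e,\sigma)$ be the set of all these records. For every $\cL\cup C$-structure $\cM$,
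\[
\Phi_e^{T\oplus D(\cM)}\text{ accepts }\sigma
\quad\Longleftrightarrow\quad
\cM\models\delta\text{ for some }\delta\in R(e,\sigma).
\]

Suppose that no member of $\bP$ satisfies $(*)$. List the $\cL\cup C$-formulas in the variable $x$ as $\alpha_0(x),\alpha_1(x),\ldots$. We build a chain $\varnothing=p_0\subseteq p_1\subseteq\cdots$ in $\bP$. Given $p_e$, take $q$ and $\sigma$ witnessing that $(*)$ fails for $p_e$.
\begin{itemize}
\item If $T\cup p_e\not\models\delta\to\sigma$ for some $\delta\in R(e,\sigma)$, put $r=p_e\cup\{\delta,\neg\sigma\}$. In any model of $T\cup r$, the program $\Phi_e$ accepts the false sentence $\sigma$.
\item Otherwise, by the choice of $q$ and $\sigma$, no $\delta\in R(e,\sigma)$ is consistent with $q$. Put $r=q$. In any model of $T\cup r$, the program $\Phi_e$ fails to accept the true sentence $\sigma$.
\end{itemize}
In both cases $p_e\subseteq r\in\bP$. Choose $c\in C$ occurring in neither $r$ nor $\alpha_e$, and let
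\[
p_{e+1}=r\cup\{(\exists x\,\alpha_e(x))\to\alpha_e(c)\}\in\bP.
\]

By compactness, $T\cup\bigcup_e p_e$ has a model. By the Tarski--Vaught test, the elements named by $C$ form an elementary substructure $\cM$ of it. No $\Phi_e$ computes $\Th(\cM)$ from $T\oplus D(\cM)$, which contradicts Lemma~\ref{lem:names}.
\end{proof}

\maintheorem*

\begin{proof}
Assume (2), and let $\cA\models T$ have domain $\N$. Interpret $\bar c$ by a fixed tuple satisfying $\varphi$. To decide whether a formula $\theta$ holds of a given tuple, search the proofs from $T\cup\{\varphi(\bar c)\}$ for existential equivalents of $\theta$ and $\neg\theta$. Then search the atomic diagram for a witness to one of the two. This proves (1).

Now assume (1). We apply Lemma~\ref{lem:key} once for each choice of $\bP$.

\begin{claim}\label{claim:one}
For each $\cL$-formula $\theta(\bar x)$ there is an existential $\cL$-formula $\eta_\theta(\bar x,\bar y)$ such that $T\models\exists\bar y\,\chi_\theta(\bar y)$, where
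\[
\chi_\theta(\bar y):=\forall\bar x\,[\theta(\bar x)\leftrightarrow\eta_\theta(\bar x,\bar y)].
\]
\end{claim}

\begin{proof}
Let $p$ satisfy $(*)$ for the set of all conditions. Let $\bar a$ list the constants from $C$ that occur in $p$, and let $\bar b$ be a tuple of distinct further constants from $C$, of the same length as $\bar x$. Let $\Gamma$ be the set of existential $\cL$-formulas $\eta(\bar x,\bar y)$ such that $T\cup p\models\eta(\bar b,\bar a)\to\theta(\bar b)$, and put
\[
q=p\cup\{\theta(\bar b)\}\cup\{\neg\eta(\bar b,\bar a):\eta\in\Gamma\}.
\]
If $T\cup q$ were consistent, then $q$ would be a condition. By $(*)$, some quantifier-free $\delta(\bar b,\bar a,\bar d)$ consistent with $q$ would imply $\theta(\bar b)$ modulo $T\cup p$; here $\bar d$ lists the remaining constants from $C$ in $\delta$. These occur in neither $p$ nor $\theta(\bar b)$, so $\exists\bar z\,\delta(\bar x,\bar y,\bar z)$ would belong to $\Gamma$. But then $q$ refutes $\delta(\bar b,\bar a,\bar d)$, a contradiction.

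So $T\cup q$ is inconsistent. By compactness, there is a finite disjunction $\eta_\theta$ of members of $\Gamma$ with $T\cup p\models\theta(\bar b)\leftrightarrow\eta_\theta(\bar b,\bar a)$. Since $\bar b$ does not occur in $p$, we get $T\cup p\models\chi_\theta(\bar a)$. As $T$ is complete, $T\models\exists\bar y\,\chi_\theta(\bar y)$.
\end{proof}

\begin{claim}\label{claim:two}
There is an $\cL$-formula $\psi(\bar u)$ with the following property. For each $\cL$-formula $\chi(\bar y)$ with $T\models\exists\bar y\,\chi(\bar y)$, there is a quantifier-free $\cL$-formula $\delta(\bar u,\bar y,\bar z)$ such that, in every model of $T$, the formula $\psi(\bar u)\wedge\delta(\bar u,\bar y,\bar z)$ has a solution and implies $\chi(\bar y)$.
\end{claim}

\begin{proof}
Let $p$ satisfy $(*)$ for the set of finite conditions, and write its conjunction as $\psi(\bar a)$, where $\psi$ is an $\cL$-formula and $\bar a$ lists the constants from $C$ in $p$. Given $\chi$, take distinct constants $\bar b$ from $C$ outside $\bar a$. Then $q=p\cup\{\chi(\bar b)\}$ is a finite condition. By $(*)$ there is a quantifier-free $\delta(\bar a,\bar b,\bar d)$ such that $\psi(\bar a)\wedge\delta(\bar a,\bar b,\bar d)$ is consistent with $T$ and implies $\chi(\bar b)$ modulo $T$. Replace the constants by variables. The resulting conjunction has a solution in some model of $T$, and hence, by completeness, in all of them.
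\end{proof}

Take $\psi$ from Claim~\ref{claim:two} and let $\varphi:=\chi_\psi$. By Claim~\ref{claim:one}, $T\models\exists\bar y\,\varphi(\bar y)$. Given any $\cL$-formula $\theta(\bar x)$, apply Claim~\ref{claim:two} to $\chi_\theta$ to obtain $\delta$. Then
\[
T\models\forall\bar x\,\Bigl(\theta(\bar x)\leftrightarrow
\exists\bar u\,\exists\bar y\,\exists\bar z\,
\bigl[\psi(\bar u)\wedge\delta(\bar u,\bar y,\bar z)\wedge\eta_\theta(\bar x,\bar y)\bigr]\Bigr),
\]
because the first two conjuncts always have a solution, and for any solution $\eta_\theta(\bar x,\bar y)$ defines the same set as $\theta(\bar x)$. Modulo $\varphi(\bar c)$ we may replace $\psi(\bar u)$ by $\eta_\psi(\bar u,\bar c)$, which makes the right-hand side existential. Every $\cL\cup\{\bar c\}$-formula arises from an $\cL$-formula by substituting $\bar c$ for variables, so $T\cup\{\varphi(\bar c)\}$ is model complete.
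\end{proof}

\section{Incomplete theories}\label{sec:incomplete}

Now let $\cL=\{f\}$ with $f$ a unary function symbol, and regard theories as points of Cantor space. We use the familiar device of coding a set by the lengths of the finite cycles of a permutation.

Fix a computable bijection $\tau\mapsto\#\tau$ from $\N^{<\N}$ onto the positive integers. For $X\subseteq\N^{<\N}$, let $S_X$ say that the domain is infinite, that $f$ is a bijection, and that the number of cycles of length $\#\tau$ is one for $\tau\in X$ and zero for $\tau\notin X$.

\begin{lemma}\label{lem:cycles}
Each $S_X$ is complete and model complete.
\end{lemma}

\begin{proof}
A model consists of the prescribed cycles together with some copies of the successor function on $\mathbb{Z}$. Hence $S_X$ is $\aleph_1$-categorical. It has no finite models, so it is complete by the \L o\'s--Vaught test. Its axioms are $\forall\exists$. By Lindstr\"om's theorem \cite{Lindstrom}, a $\forall\exists$ theory in a countable language that has no finite models and is categorical in some infinite cardinal is model complete.
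\end{proof}

\secondtheorem*

\begin{proof}
The definition of relative decidability is a universal quantifier over structures with domain $\N$ followed by a Borel condition, so the set is $\boldsymbol{\Pi}^1_1$. The set of well-founded trees $\tree\subseteq\N^{<\N}$ is $\boldsymbol{\Pi}^1_1$-complete \cite{Kechris}, and we reduce it to our set. Let $T_\tree$ consist of the consequences of the following axioms:
\begin{enumerate}
\item the domain is infinite, and $f$ is a bijection with at most one cycle of each finite length;
\item for $\tau\notin\tree$, there is no cycle of length $\#\tau$;
\item for incomparable $\tau$ and $\tau'$, cycles of lengths $\#\tau$ and $\#\tau'$ do not both occur.
\end{enumerate}
The models of $T_\tree$ are exactly the models of the theories $S_X$, where $X$ ranges over the chains in $\tree$, including the empty chain.

The axioms depend continuously on $\tree$, and so does their set of consequences. Indeed, if $\sigma\in T_\tree$, then $\sigma$ follows from finitely many axioms, and these depend on only finitely much of $\tree$. If $\sigma\notin T_\tree$, then $S_X\models\neg\sigma$ for some chain $X\subseteq\tree$, by Lemma~\ref{lem:cycles}. Finitely many axioms of $S_X$ suffice for this, and they are also axioms of $S_Y$ for some finite $Y\subseteq X$. Then $\sigma\notin T_{\tree'}$ for every tree $\tree'\supseteq Y$.

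Suppose that $\tree$ is well-founded. Then every chain in $\tree$ is finite, so each $\cA\models T_\tree$ with domain $\N$ satisfies $S_X$ for a finite $X$. This theory is computably axiomatized and model complete, so the atomic diagram of $\cA$ computes its elementary diagram. Thus $T_\tree$ is relatively decidable.

Suppose instead that $\tree$ has an infinite path $\pi$. Put $Z=T_\tree\oplus\pi$, and let $k_0,k_1,\ldots$ be a $Z$-computable enumeration, without repetitions, of the Turing jump $Z'$. Cut $\N$ into consecutive intervals of lengths $\#(\pi\res k_0),\#(\pi\res k_1),\ldots$, and let $f$ shift each interval cyclically. This gives a model $\cA$ of $T_\tree$ whose atomic diagram is $Z$-computable. If $T_\tree$ were relatively decidable, the elementary diagram of $\cA$ would be $Z$-computable too. But $k\in Z'$ exactly when $\cA$ has a cycle of length $\#(\pi\res k)$, so $Z$ would compute $Z'$, which is impossible.
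\end{proof}

\end{document}
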